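# The Jacobian of Klein's quartic modulo its automorphisms, by one theta function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $J$ be the Jacobian of Klein's quartic and $G$ its polarized automorphism group, of order 336. We show that a single theta function $\theta$ gives an isomorphism $J/G\to\mathbb P(1,2,4,7)$, namely $z\mapsto(\theta(z):\theta(\alpha z):\theta(2z):\theta(\sqrt{-7}\,z))$, where $\alpha=(1+\sqrt{-7})/2$. The weights are the norms of the four multipliers. The theorem of Markushevich and Moreau on the singularities of $J/G$ follows. The proof needs no computer and no classification of subgroups or stabilizers.

## 1. Introduction

Put $\alpha=\frac{1+i\sqrt7}{2}$ and $\mathcal O=\mathbb Z[\alpha]$, so that $\alpha\bar\alpha=2$, $\alpha+\bar\alpha=1$ and $\sqrt{-7}=2\alpha-1$. Give $V=\mathbb C^3$ the Hermitian form $\langle x,y\rangle=\frac12\sum\bar x_jy_j$, write $\|x\|^2=\langle x,x\rangle$, and let

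$$\Lambda=\{z\in\mathcal O^3:\ z_1\equiv z_2\equiv z_3 \bmod\alpha,\quad z_1+z_2+z_3\equiv0\bmod\bar\alpha\}.$$

We work in the same classical setting as [MM1]; see [K], [Ma, pp. 235–236] and [E]. Klein's quartic $C:\ x^3y+y^3z+z^3x=0$ has a simple automorphism group $H$ of order 168. Its Jacobian is $J=V/\Lambda$, and $H$ acts irreducibly on $V$. The group of unitary maps preserving $\Lambda$ is $G=\{\pm1\}\times H$. It contains the signed permutation matrices. Let $\pi:J\to X=J/G$ be the quotient map.

Three subsets of $J$ appear in the statement.

* $T$ is the set of nonzero points fixed by some element of order 7.
* $E$ is the image of the line $\{(1+\frac\alpha2,\frac\alpha2,t):t\in\mathbb C\}$. It is an elliptic curve fixed pointwise by $\rho=\operatorname{diag}(-1,-1,1)$.
* $B$ consists of the images of $(\frac12+a,\,1+\frac\alpha2,\,-\frac\alpha2)$ for $a\in\{0,1,\alpha,1+\alpha\}$.

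In [MM1] these are called $T_7$, $\kappa_3+\mathcal J_1^{(\rho)}$ and $\{\beta_{0011},\beta_{1011},\beta_{0111},\beta_{1111}\}$. As usual, $\frac1d(a_1,a_2,a_3)$ denotes the germ at $0$ of $\mathbb C^3/\mu_d$, where $\mu_d$ acts with weights $a_1,a_2,a_3$.

**Theorem A** (Markushevich–Moreau [MM1, Theorem 4.3]). *The variety $X$ is normal, and its smooth locus is connected and simply connected. Its singular locus is the disjoint union of a point $p=\pi(T)$ and a curve $\ell=\pi(E)\cong\mathbb P^1$. The set $\pi(B)$ is a single point $q\in\ell$. The singularities have analytic type $\frac17(1,2,4)$ at $p$, type $\frac14(1,2,3)$ at $q$, and type $\frac12(1,0,1)$ at every other point of $\ell$.*

### Previous proofs

The proof in [MM1] enumerates the stabilizers of all points of $J$, using the subgroup lattice of $H$ and Macaulay2.

Theorem A can also be approached through the stronger result $X\cong\mathbb P(1,2,4,7)$, first proved by Markushevich and Moreau in [MM2]. Their proof takes Theorem A as an input. It also uses a computer-assisted calculation of the action of $G$ on theta functions of even degree, and a study of octic hypersurfaces in $\mathbb P(1,1,2,4,7)$.

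Rains [R] then proved the general conjecture of Bernstein and Schwarzman [BS] that quotients by irreducible crystallographic reflection groups are weighted projective spaces. His proof goes case by case, using explicit constructions or moduli interpretations for some groups and machine computation of invariants for the others.

### What is new

We prove the following explicit form of the stronger result directly, and read off Theorem A from it. The function $\theta$ is defined in Section 2.

**Theorem B.** *The map*

$$\Phi(z)=\big(\theta(z):\theta(\alpha z):\theta(2z):\theta(\sqrt{-7}\,z)\big)$$

*induces an isomorphism $X\to\mathbb P(1,2,4,7)$.*

To my knowledge, this formula and its proof are new. The first three coordinates vanish transversally at the 48 points of $T$. Their Bézout number is also 48, so they have no other common zero. The fourth coordinate does not vanish on $T$, because $\sqrt{-7}$ kills $T$. A degree count finishes the proof.

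Studying such quotients through invariant theta functions goes back to Looijenga [L] and to Bernstein and Schwarzman. Concluding from the absence of common zeros and a degree count is standard, and is also the criterion used in [R]. The invariant theta divisor used below comes from the classical invariant theta characteristic of $C$. By contrast, [MM2] starts from a non-invariant theta divisor and therefore works only in even degrees.

### Tools

No result of [MM1], [MM2] or [R] is used. Besides basic algebraic geometry, we need two textbook facts.

**(AH)** *Appell–Humbert and Riemann–Roch* [BL, Chapters 2–3]. Let $h$ be a positive definite Hermitian form on $V$, linear in its second argument, with $\operatorname{Im}h$ integral and unimodular on $\Lambda$. Let $\chi:\Lambda\to\{\pm1\}$ satisfy $\chi(\lambda+\mu)=\chi(\lambda)\chi(\mu)(-1)^{\operatorname{Im}h(\lambda,\mu)}$. Then the factors

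$$e_\lambda(z)=\chi(\lambda)\exp\big(\pi h(\lambda,z)+\tfrac\pi2h(\lambda,\lambda)\big)$$

define an ample line bundle $L$ on $J$ with $h^0(L)=1$ and self-intersection number $(L^3)=6$. The sections of $L^{\otimes k}$ are the entire functions satisfying $f(z+\lambda)=e_\lambda(z)^kf(z)$. No nonzero translation preserves the unique divisor in $|L|$.

**(Ri)** *Riemann's theorem* [BL, Chapter 11]. Let $C$ be a nonhyperelliptic curve of genus 3, and $\Theta$ an effective divisor representing the canonical polarization of its Jacobian. For some $\kappa\in\operatorname{Pic}^2(C)$, the map $P+Q\mapsto P+Q-\kappa$ is an isomorphism $\operatorname{Sym}^2C\to\Theta$. In particular, $\Theta$ is smooth and irreducible.

## 2. Four invariant theta functions

We first check that (AH) applies to $h=\frac2{\sqrt7}\langle\ ,\ \rangle$ and $\chi(\lambda)=(-1)^{\|\lambda\|^2}$.

For $\lambda,\mu\in\Lambda$ we have $\sum\bar\lambda_j\mu_j\equiv\mu_1\sum\bar\lambda_j\equiv0\bmod\alpha$. Exchanging $\lambda,\mu$ and conjugating shows that this sum is also divisible by $\bar\alpha$, hence by 2. So $\langle\lambda,\mu\rangle=m+n\alpha$ with $m,n\in\mathbb Z$. Then

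$$\operatorname{Im}h(\lambda,\mu)=n,\qquad \|\lambda+\mu\|^2=\|\lambda\|^2+\|\mu\|^2+2m+n.$$

This gives integrality and the condition on $\chi$. The form $2\operatorname{Im}h$ is unimodular on $\mathcal O^3$, and $[\mathcal O^3:\Lambda]=8$. So the Pfaffian of $\operatorname{Im}h$ on $\Lambda$ is $\pm 8/2^3=\pm1$.

We obtain a line bundle $L$ with factors

$$e_\lambda(z)=(-1)^{\|\lambda\|^2}\exp\Big(\frac{\pi}{\sqrt7}\big(2\langle\lambda,z\rangle+\|\lambda\|^2\big)\Big).$$

They visibly satisfy

$$e_{g\lambda}(gz)=e_\lambda(z)\quad(g\in G),\qquad e_{b\lambda}(bz)=e_\lambda(z)^{b\bar b}\quad(b\in\mathcal O).\tag{1}$$

Let $\theta$ be a nonzero section of $L$ and $\Theta\subset J$ its divisor. The canonical polarization of $J$ is $H$-invariant, so it is proportional to $h$ by Schur's lemma. Both are principal, so they are equal. Thus (Ri) applies to $\Theta$.

**Lemma 1.** *No point of $\Theta$ is fixed by all of $H$. Moreover $\theta(0)\ne0$, and $\theta$ is $G$-invariant.*

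*Proof.* By (1) and $h^0(L)=1$, each $\theta\circ g$ is a constant multiple of $\theta$. So $G$ preserves the smooth surface $\Theta$. At a point of $\Theta$ fixed by $H$, the tangent plane would be an $H$-invariant plane in $V$, contradicting irreducibility. In particular $0\notin\Theta$. Evaluating at $0$ now gives $\theta\circ g=\theta$. ∎

Define

$$f_1(z)=\theta(z),\quad f_2(z)=\theta(\alpha z),\quad f_4(z)=\theta(2z),\quad f_7(z)=\theta(\sqrt{-7}\,z).$$

By (1) and Lemma 1, each $f_k$ is a $G$-invariant function and a section of $L^{\otimes k}$. Consequently, if $g\in G$ and $gz=z+\lambda$ with $\lambda\in\Lambda$, then

$$f_k(z+w)=f_k(z+gw+\lambda)=e_\lambda(z+gw)^k\,f_k(z+gw)\qquad(w\in V).\tag{2}$$

## 3. The four functions have no common zero

Let $\zeta=e^{2\pi i/7}$. The automorphism $\operatorname{diag}(\zeta,\zeta^4,\zeta^2)$ of $C$ fixes the three coordinate points. It has determinant 1 and preserves the quartic form, so its eigenvalues on $V=H^0(C,\Omega^1)^*$ are $\zeta,\zeta^4,\zeta^2$. By Sylow's theorem, every element of order 7 in $G$ is conjugate to a power of this one.

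**Lemma 2.** *The set $T$ has 48 points and lies in $\Theta$. It is preserved by multiplication by $\alpha$ and by $2$, and is killed by $\sqrt{-7}$.*

*Proof.* Let $g$ have order 7. Its fixed locus $J^g$ is an $\mathcal O$-module of order

$$|\det(1-g)|^2=\prod_{j=1}^6(1-\zeta^j)=7.$$

So $\mathcal O$ acts on $J^g$ through the field $\mathbb F_7$. There $2=\alpha\bar\alpha$ and $\alpha$ are invertible, and $\sqrt{-7}$ is zero. This proves the last sentence of the lemma.

With $\kappa$ as in (Ri), we have $\Theta=g\Theta=\Theta+(\kappa-g\kappa)$, so $g\kappa=\kappa$. Let $P_1,P_2,P_3$ be the three fixed points of $g$ on $C$. The six distinct points $P_i+P_j-\kappa$ of $\Theta$, for $i\le j$, are fixed by $g$. They are nonzero by Lemma 1, so they are all the nonzero points of $J^g$. Hence $T\subset\Theta$.

The simple group $H$ has eight Sylow 7-subgroups, and they generate it. By Sylow's theorem, a subgroup containing two of them contains all eight, and so equals $H$. By Lemma 1, each point of $T$ is therefore fixed by exactly one of them. Thus $|T|=8\cdot6=48$. ∎

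**Lemma 3.** *At each point of $T$, the functions $f_1,f_2,f_4$ vanish and have linearly independent differentials.*

*Proof.* Let $z\in V$ represent a point of $T$, with $gz=z+\lambda$ and $g$ of order 7. By Lemma 2, the vectors $z,\alpha z,2z$ all represent points of the smooth divisor $\Theta$. So for $k=1,2,4$ we have $f_k(z)=0$ and $d_zf_k\ne0$.

Put $c=e_\lambda(z)$. Differentiating (2) at $w=0$ gives

$$d_zf_k\circ g=c^{-k}\,d_zf_k\qquad(k=1,2,4).$$

The case $k=1$ shows that $c^{-1}$ is an eigenvalue of $g$, hence a primitive seventh root of unity. The three differentials are therefore eigenvectors with distinct eigenvalues $c^{-1},c^{-2},c^{-4}$. ∎

**Proposition 4.** *The common zero set of $f_1,f_2,f_4$ in $J$ is $T$, and $f_7$ vanishes nowhere on $T$.*

*Proof.* By Lemma 3, $f_2$ does not vanish identically on the irreducible surface $\Theta$. It cuts out an effective 1-cycle $\Gamma=\sum m_j\Gamma_j$ with $L\cdot\Gamma=2(L^3)=12$.

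Call a component $\Gamma_j$ *good* if $f_4$ does not vanish identically on it. A good component contains at most $4L\cdot\Gamma_j$ zeros of $f_4$. By Lemma 3, each point of $T$ is an isolated common zero of $f_1,f_2,f_4$, so it lies on a good component. Hence

$$48=|T|\ \le\ \#\{\text{zeros of }f_4\text{ on good components}\}\ \le\ \sum_{\Gamma_j\text{ good}}4L\cdot\Gamma_j\ \le\ 4L\cdot\Gamma=48.$$

Equality holds throughout. Since $L$ is ample, $L\cdot\Gamma_j>0$ for every $j$. So every component is good, and the common zero set is exactly $T$.

If $z$ represents a point of $T$, then $\sqrt{-7}\,z\in\Lambda$ by Lemma 2. Since $0\notin\Theta$, we get $f_7(z)\ne0$. ∎

## 4. Proof of Theorem B

Write $\mathbb P=\mathbb P(1,2,4,7)$, with coordinates $x_1,x_2,x_4,x_7$ indexed by their weights. It is a normal projective threefold, covered by the charts $\{x_k\neq0\}=\mathbb C^3/\mu_k$.

The sheaf $\mathcal O_{\mathbb P}(28)$ is invertible and has self-intersection number $28^3/56$. Indeed, it pulls back to $\mathcal O_{\mathbb P^3}(28)$ under the map $\mathbb P^3\to\mathbb P$ given by $x_k=y_k^k$, which has degree $1\cdot2\cdot4\cdot7=56$.

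By Proposition 4, $\Phi=(f_1:f_2:f_4:f_7)$ is a morphism $J\to\mathbb P$ with $\Phi^*\mathcal O_{\mathbb P}(28)=L^{\otimes28}$. This bundle is ample, so $\Phi$ is finite, and hence surjective. Comparing self-intersection numbers gives

$$\deg\Phi=56\,(L^3)=336=|G|.$$

The map $\Phi$ is $G$-invariant, and $G$ acts faithfully on $J$. So the induced finite morphism $X\to\mathbb P$ has degree 1. Since $\mathbb P$ is normal, it is an isomorphism. ∎

## 5. Proof of Theorem A

Use Theorem B to identify $X$ with the normal variety $\mathbb P$, and $\pi$ with $\Phi$.

**The smooth locus.** It is a connected complex manifold containing the chart $\{x_1\ne0\}=\mathbb C^3$ as the complement of a proper closed analytic subset. Every loop can be moved off that subset, so the smooth locus is simply connected.

**The singularities.** The other three charts are the quotients of $\mathbb C^3$ with the following weights:

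$$\begin{aligned}
x_2\ne0:&\quad \tfrac12(1,4,7)=\tfrac12(1,0,1),\\
x_4\ne0:&\quad \tfrac14(1,2,7)=\tfrac14(1,2,3),\\
x_7\ne0:&\quad \tfrac17(1,2,4).
\end{aligned}$$

No nontrivial element of these cyclic groups fixes a plane. So the singular points are exactly the images of points with nontrivial stabilizer. These make up

$$p=(0:0:0:1)\qquad\text{and}\qquad\ell=\{x_1=x_7=0\}=\mathbb P(2,4)\cong\mathbb P^1.$$

Put $q=(0:0:1:0)$. The three charts give the stated types along $\ell\setminus\{q\}$, at $q$ and at $p$, respectively.

**The images of $T$, $E$ and $B$.** Proposition 4 gives $\Phi(T)=\{p\}$. For the other two sets, suppose $gz=z+\lambda$ with $g\in G$ and $\lambda\in\Lambda$. Since $\|z+\lambda\|=\|z\|$, we have

$$c:=e_\lambda(z)=(-1)^{\|\lambda\|^2}\exp\Big(\frac{2\pi i}{\sqrt7}\operatorname{Im}\langle\lambda,z\rangle\Big).$$

By (2) with $w=0$, we have $f_k(z)=0$ unless $c^k=1$.

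For $E$, take $z=(1+\frac\alpha2,\frac\alpha2,t)$ and $g=\rho$. Then

$$\lambda=-(2+\alpha,\alpha,0)\in\Lambda,\qquad\|\lambda\|^2=5,\qquad\langle\lambda,z\rangle=-\tfrac52.$$

So $c=-1$, and $f_1,f_7$ vanish on $E$. Thus $\Phi(E)\subset\ell$. Equality holds because $E$ is a complete curve and $\Phi$ is finite.

For $B$, take $z=(\frac12+a,1+\frac\alpha2,-\frac\alpha2)$ with $a\in\mathcal O$, and $g(z_1,z_2,z_3)=(-z_1,z_3,-z_2)$. Then

$$\lambda=-(1+2a,1+\alpha,1)\in\Lambda,\qquad\langle\lambda,z\rangle=-\left|\tfrac12+a\right|^2-1-\tfrac{\bar\alpha}2.$$

The imaginary part is $\sqrt7/4$, so $c=\pm i$. Thus $f_1,f_2,f_7$ vanish on $B$, and $\Phi(B)=\{q\}$. ∎

**Remark.** The point $t=0$ of $E$ has order 2 and singular image. This corrects an intermediate claim in the arXiv version of [MM1], Proposition 3.2(iii), that all points of order 2 have smooth image. The stabilizer $\{\pm1\}\times S_3$ listed there is not generated by reflections: its three reflections generate a subgroup of index 2. The statement of Theorem A is unaffected.

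## References

[BL] C. Birkenhake and H. Lange, *Complex Abelian Varieties*, 2nd ed., Springer, 2004.

[BS] J. Bernstein and O. Schwarzman, Chevalley's theorem for the complex crystallographic groups, *J. Nonlinear Math. Phys.* 13 (2006).

[E] N. D. Elkies, The Klein quartic in number theory, in *The Eightfold Way*, MSRI Publications 35, 1998.

[K] F. Klein, Ueber die Transformation siebenter Ordnung der elliptischen Functionen, *Math. Ann.* 14 (1879).

[L] E. Looijenga, Root systems and elliptic curves, *Invent. Math.* 38 (1976).

[Ma] B. Mazur, Arithmetic on curves, *Bull. Amer. Math. Soc.* 14 (1986).

[MM1] D. Markushevich and A. Moreau, Action of the automorphism group on the Jacobian of Klein's quartic curve, arXiv:2107.03745.

[MM2] D. Markushevich and A. Moreau, Action of the automorphism group on the Jacobian of Klein's quartic curve II: Invariant theta functions, *Épijournal Géom. Algébrique* 8 (2024), Article 9; arXiv:2208.08737.

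[R] E. M. Rains, Quotients of abelian varieties by reflection groups, arXiv:2303.04786.
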